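\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title{Books versus triangles in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The book number of a graph is the maximum number of triangles on a single edge. Conlon, Fox and Sudakov conjectured that, for $n/6 \leq b < n/4$, an $n$-vertex graph with at least $\lfloor n^2/4 \rfloor$ edges and book number at most $b$ either is balanced complete bipartite or has at least $b^2(n-4b)$ triangles, and that a certain blow-up of the $3$-prism is the only extremal graph. This was known only when $b/n$ is very close to $1/6$ or to $1/4$. We prove the conjecture for all $n$ and $b$, together with a stability version. As an application, we find the exact minimum number of triangles in a graph with $\lfloor n^2/4 \rfloor+1$ edges and book number at most $b$, whenever $n$ is large and $b/n$ lies in a fixed closed subinterval of $(1/6,1/4)$. This answers a question of Mubayi.
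\end{abstract}

\section{Introduction}

By Mantel's theorem \cite{Man}, the only triangle-free graph with $n$ vertices and at least $\lfloor n^2/4 \rfloor$ edges is the balanced complete bipartite graph. Two classical results describe what a single further edge forces. The first, due to Rademacher (see \cite{Er62}), is that there are at least $\lfloor n/2 \rfloor$ triangles. The second concerns the \emph{book number}, the maximum number of triangles that contain a common edge. Erd\H{o}s \cite{Er62} showed that it must be linear in $n$, and Edwards and, independently, Khad\v{z}iivanov and Nikiforov \cite{KN79} obtained the sharp lower bound $n/6$ (see also \cite{BN05}).

No graph comes close to both bounds at once, and Mubayi \cite{Mubayi} set out to quantify the conflict. Let $t(n,b)$ be the least number of triangles in a graph with $n$ vertices, $\lfloor n^2/4 \rfloor+1$ edges and book number at most $b$. Mubayi found the asymptotics of $t(n,\beta n)$ for $1/4<\beta<1/2$, where it is quadratic in $n$. For $1/6<\beta<1/4$, he showed that it is cubic and asked how the constant depends on $\beta$.

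The expected answer comes from blow-ups of the $3$-prism. Let $P(u_1,u_2,u_3;v_1,v_2,v_3)$ be the graph with parts $U_i$ and $V_i$ of sizes $u_i$ and $v_i$, whose edges are all pairs in $U_i \times U_j$ and $V_i \times V_j$ with $i \neq j$ and all pairs in $U_i \times V_i$. It has $u_1u_2u_3+v_1v_2v_3$ triangles, and its book number is at most the size of its largest part. If it has $n$ vertices and $\Delta_i=u_i-v_i$, then its number of edges is
\begin{equation}\label{eq:prism}
\frac{n^2}{4}+\Delta_1\Delta_2-\frac{(\Delta_3-\Delta_1-\Delta_2)^2}{4}.
\end{equation}
For integers $n$ and $b$ with $n/6 \leq b<n/4$, put $a=(n-4b)/2$ and
\[ S_{b,n}=P(b,b,\lfloor a \rfloor;\,b,b,\lceil a \rceil). \]
Call a graph \emph{$(n,b)$-admissible} if it has $n$ vertices, at least $\lfloor n^2/4 \rfloor$ edges and book number at most $b$, and is not the balanced complete bipartite graph. Then $S_{b,n}$ is $(n,b)$-admissible and has $b^2(n-4b)$ triangles. Conlon, Fox and Sudakov \cite{CFS} proposed that nothing does better, crediting an approximate form of this statement to Mubayi.

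\begin{conj}[Conlon, Fox and Sudakov]\label{conj}
For $n/6 \leq b<n/4$, every $(n,b)$-admissible graph has at least $b^2(n-4b)$ triangles, and $S_{b,n}$ is the only one with exactly this many.
\end{conj}

They proved this for $b=n/6$ and for $0.2495n \leq b<n/4$. Recently, Chen, Ma and Wang \cite{CMW} proved it for $n/6 \leq b \leq (1/6+\epsilon)n$, where $\epsilon$ is a small absolute constant. These arguments rely on the structure that is forced near the two endpoints. Our main result covers the whole range and does not require $n$ to be large.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj} holds for all integers $n$ and $b$ with $n/6 \leq b<n/4$.
\end{thm}

The proof is a discharging argument that uses no earlier result other than Mantel's theorem. It also describes the graphs that are nearly extremal.

\begin{thm}\label{thm:stab}
For every $\epsilon>0$, there is $\delta>0$ with the following property. If $n/6 \leq b \leq (1/4-\epsilon)n$, then every $(n,b)$-admissible graph with at most $b^2(n-4b)+\delta n^3$ triangles can be turned into $S_{b,n}$ by adding and deleting at most $\epsilon n^2$ edges.
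\end{thm}

To return to Mubayi's function, consider the following variant of a construction from \cite{CFS}:
\[ S^+_{b,n}=P(b,b,\lfloor a \rfloor+2;\,b-1,b-1,\lceil a \rceil). \]
By (\ref{eq:prism}), it has $\lfloor n^2/4 \rfloor+1$ edges, and its book number is at most $b$ when $6b \geq n+4$. Together with Theorem~\ref{thm:main}, this shows that
\[ b^2(n-4b)<t(n,b)<b^2(n-4b+2) \qquad \text{whenever } (n+4)/6 \leq b<n/4. \]
In particular, the constant that Mubayi asked for is $\beta^2(1-4\beta)$ for every $1/6<\beta<1/4$. Using Theorem~\ref{thm:stab}, we can close the remaining gap.

\begin{thm}\label{thm:exact}
Fix $\epsilon>0$. If $n$ is sufficiently large and $(1/6+\epsilon)n \leq b \leq (1/4-\epsilon)n$, then
\[ t(n,b)=b^2(n-4b+2)-(2b-1)\left\lceil \frac{n-4b}{2} \right\rceil, \]
and $S^+_{b,n}$ is the unique extremal graph.
\end{thm}

\vspace{3mm}

{\bf Notation.} For a vertex $v$, we write $N_v$ for its neighborhood, $M_v$ for the complement of $N_v$ (so $v \in M_v$), $d(v)$ for its degree and $t(v)$ for the number of triangles containing it. For vertices $u$ and $v$, we put $d(u,v)=|N_u \cap N_v|$ and $\bar d(u,v)=|M_u \cap M_v|$. The set of edges inside a vertex set $X$ is $E(X)$, and $e(X)=|E(X)|$. Thus $t(v)=e(N_v)$. Finally, $x_+=\max(x,0)$.

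\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $n/6 \leq b<n/4$ and $G$ is an $(n,b)$-admissible graph with $m$ edges and $t$ triangles. Mantel's theorem gives $t>0$. Set
\[ s=\frac{n-4b}{b} \qquad \text{and} \qquad t_0=b^2(n-4b)=sb^3, \]
so that $n=(4+s)b$ and $1/b \leq s \leq 2$. To each vertex $v$, we attach the quantities
\begin{align*}
I(v) &= e(N_v)+e(M_v), & K(v) &= I(v)+m-d(v)(n-d(v)), \\
\theta(v) &= \frac{t(v)}{b^2}, & j(v) &= \frac{K(v)}{b^2}-\frac{\min(t,t_0)}{b^3}.
\end{align*}
Since $m \geq \lfloor n^2/4 \rfloor$, we have $K(v) \geq I(v) \geq t(v)$.

Averaging over the cuts $(N_v,M_v)$ is an idea of Erd\H{o}s, Faudree, Pach and Spencer \cite{EFPS}, which was also used in \cite{CFS}. Our first lemma is essentially a vertex-by-vertex form of the inequality behind the bound $n/6$ in \cite{KN79,BN05}. Similar local counts appear in recent work on spectral analogues of that bound \cite{LLN,ZYZZ}.

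\begin{lem}\label{lem:vertex}
We have
\begin{equation}\label{eq:total}
\sum_v b^2j(v)=(2-s)t+\frac{n}{b}(t-t_0)_+.
\end{equation}
Moreover, every vertex $v$ satisfies
\begin{equation}\label{eq:jlower}
b^2j(v) \geq \sum_{xy \in E(M_v)}\left(1-\frac{d(x,y)}{b}\right) \geq 0
\end{equation}
and
\begin{equation}\label{eq:theta}
\theta(v) \leq \frac{K(v)}{b^2} \leq j(v)+s.
\end{equation}
\end{lem}

\begin{proof}
An edge $xy$ lies inside $N_v$ for $d(x,y)$ vertices $v$ and inside $M_v$ for $n-d(x)-d(y)+d(x,y)$ vertices $v$. Hence, $\sum_v I(v)=6t+nm-\sum_v d(v)^2$. Also, $\sum_v \big(m-d(v)(n-d(v))\big)=\sum_v d(v)^2-nm$. Therefore, $\sum_v K(v)=6t$, and (\ref{eq:total}) follows because $n/b=4+s$.

Every triangle has an edge inside $N_v$ or inside $M_v$, so
\begin{equation}\label{eq:cut}
b^2j(v) \geq I(v)-\frac{t}{b} \geq \sum_{xy \in E(N_v) \cup E(M_v)}\left(1-\frac{d(x,y)}{b}\right).
\end{equation}
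All terms in the last sum are nonnegative, which gives (\ref{eq:jlower}). Finally, (\ref{eq:theta}) follows from $K(v) \geq t(v)$ and $t_0=sb^3$.
\end{proof}

The main new ingredient is a lower bound for $j(u)+j(v)$ when $uv$ is an edge. In fact, we bound the smaller quantity $p(u)+p(v)$, where
\[ p(v)=\big(j(v)-(\theta(v)-1)_+\big)_+. \]
Note that $0 \leq p(v) \leq j(v)$. For an edge $uv$, define
\[ c(uv)=\frac{d(u,v)+\bar d(u,v)}{b}. \]
The numerator counts the triples containing $uv$ that span an odd number of edges, a familiar quantity in the theory of Seidel switching (see, e.g., \cite{MW}). Let $\mu(uv)$ be the number of nonadjacent pairs that run between $N_u \cap N_v$ and $M_u \cap M_v$ or between $N_u \cap M_v$ and $M_u \cap N_v$, and set
\begin{equation}\label{eq:R}
R(uv)=\mu(uv)+\frac34\Big(\big(d(u,v)-\bar d(u,v)\big)^2+\big(d(u)-d(v)\big)^2+4m-n^2\Big).
\end{equation}
Finally, let
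\[ \psi(c)=\tfrac12(c-s)(4-c)=(c-s)+\tfrac12(c-s)(2-c). \]

\begin{lem}\label{lem:edge}
Let $uv$ be an edge of $G$.
\begin{itemize}
\item[(a)] We have $R(uv) \geq 0$ and $p(u)+p(v) \geq \psi(c(uv))+R(uv)/b^2$.
\item[(b)] If $c(uv)=2+\ell/b$ with $\ell \geq 1$, then
\[ p(u)+p(v) \geq 2-s+\frac{2\ell(n-4b)+\ell^2-3}{4b^2}. \]
In particular, $p(u)+p(v) \geq 2-s$, and the inequality is strict unless $n=4b+1$.
\item[(c)] If $d(u,v) \geq 2$, then $p(u)+p(v) \geq \dfrac{(4+s)d(u,v)}{2b}-2s$.
\end{itemize}
\end{lem}

\begin{proof}
Write $d=d(u,v)$, $\bar d=\bar d(u,v)$, $g=|N_u \cap M_v|$, $h=|M_u \cap N_v|$ and $k=d+\bar d$. Then $g+h=n-k$ and $g-h=d(u)-d(v)$. If $n$ is even, then $4m-n^2 \geq 0$. If $n$ is odd, then $4m-n^2 \geq -1$ and one of $d-\bar d$ and $g-h$ is odd. In both cases, $R(uv) \geq 0$.

The sum $I(u)+I(v)$ counts every edge at least once, apart from the $d\bar d+gh-\mu(uv)$ edges between $N_u \cap N_v$ and $M_u \cap M_v$ or between $N_u \cap M_v$ and $M_u \cap N_v$. It counts the edges inside $N_u \cap M_v$ and inside $M_u \cap N_v$ twice. Furthermore,
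\[ d(u)(n-d(u))+d(v)(n-d(v))=(d+g)(\bar d+h)+(d+h)(\bar d+g)=2d\bar d+2gh+k(n-k). \]
It follows that
\begin{align}
K(u)+K(v)-e(N_u \cap M_v)-e(M_u \cap N_v) &\geq 3(m-d\bar d-gh)-k(n-k)+\mu(uv) \nonumber\\
&= \tfrac12k(n-k)+R(uv), \label{eq:KK}
\end{align}
where we used $4(d\bar d+gh)=n^2-2k(n-k)-(d-\bar d)^2-(g-h)^2$.

There are at most $b$ vertices in $N_u \cap N_v$, and each has at most $b$ neighbors in $N_u$. Thus,
\begin{equation}\label{eq:link}
\text{all but at most $b^2$ of the edges in $E(N_u)$ lie inside $N_u \cap M_v$.}
\end{equation}
So $e(N_u \cap M_v) \geq b^2(\theta(u)-1)_+$ and, by (\ref{eq:theta}), $p(u) \geq \big(K(u)-e(N_u \cap M_v)\big)/b^2-s$. The same holds with $u$ and $v$ exchanged. By (\ref{eq:KK}),
\begin{equation}\label{eq:pp}
p(u)+p(v) \geq \frac{\frac12k(n-k)+R(uv)}{b^2}-2s.
\end{equation}
This is (a), since $k=c(uv)b$ and $n=(4+s)b$.

For the other two parts, we use $R(uv) \geq \frac34\big((d-\bar d)^2-1\big)$. In (b), we have $k=2b+\ell$ and $d \leq b$, so $\bar d-d \geq \ell$ and
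\[ \tfrac12k(n-k)+R(uv) \geq b(n-2b)+\tfrac12\ell(n-4b)-\tfrac12\ell^2+\tfrac34(\ell^2-1). \]
As $b(n-2b)=(2+s)b^2$, part (b) follows from (\ref{eq:pp}). In (c), we have $n-4d \geq 1$, so
\[ \tfrac12k(n-k)+R(uv) \geq \tfrac12nd+\tfrac12\bar d(n-4d)+\tfrac14(d-\bar d)^2-\tfrac34 \geq \tfrac12nd+\tfrac14\big(2\bar d+(d-\bar d)^2-3\big). \]
For $d \geq 2$, the last term is nonnegative in each of the cases $\bar d=0$, $\bar d=1$ and $\bar d \geq 2$. Now (c) follows from (\ref{eq:pp}).
\end{proof}

Next, consider a triangle $T=x_1x_2x_3$ and put $p(T)=p(x_1)+p(x_2)+p(x_3)$. Let $e_i$ be the edge of $T$ opposite $x_i$ and let $c_i=c(e_i)$. We partition $V(G)$ according to adjacency to $T$. Let $U_i$ be the set of vertices whose neighbors in $T$ are exactly the two ends of $e_i$, let $V_i$ be the set of vertices whose only neighbor in $T$ is $x_i$, and let $Z$ be the set of vertices adjacent to all or none of $T$. Then $c_ib=|U_i|+|V_i|+|Z|$, so
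\begin{equation}\label{eq:csum}
c_1+c_2+c_3=4+s+\frac{2|Z|}{b} \geq 4+s.
\end{equation}
Summing Lemma~\ref{lem:edge}(a) over the three edges and using (\ref{eq:csum}), we obtain
\begin{equation}\label{eq:tri}
2\big(p(T)-(2-s)\big) \geq \frac{2|Z|}{b}+\frac12\sum_{i=1}^3(c_i-s)(2-c_i)+\frac{1}{b^2}\sum_{i=1}^3R(e_i).
\end{equation}
Observe also that $\mu(e_3)$ counts every nonadjacent pair between $U_3$ and $V_3$ or between $U_2 \cup V_1$ and $U_1 \cup V_2$, and similarly for $e_1$ and $e_2$. Hence,
\begin{equation}\label{eq:missing}
\text{$G$ misses at most $\textstyle\sum_i \mu(e_i)$ edges of the prism blow-up with parts $U_i$ and $V_i$.}
\end{equation}

\begin{lem}\label{lem:triangle}
Every triangle $T$ satisfies $p(T) \geq 2-s$. If equality holds for some $T$ and $t \leq t_0$, then $G=S_{b,n}$.
\end{lem}

\begin{proof}
Suppose first that $c_1,c_2,c_3 \leq 2$. Then each $c_i$ is at least $s$ by (\ref{eq:csum}), so all terms on the right of (\ref{eq:tri}) are nonnegative and $p(T) \geq 2-s$. If equality holds, then $Z$ is empty, each $c_i$ is $s$ or $2$, and each $R(e_i)$ is zero. By (\ref{eq:csum}), we may label $T$ so that $c_1=c_2=2$ and $c_3=s$. By (\ref{eq:R}), the equations $R(e_i)=0$ force $m=\lfloor n^2/4 \rfloor$, $\mu(e_i)=0$ and $\big||U_i|-|V_i|\big| \leq 1$. The six parts therefore have the same sizes as those of $S_{b,n}$, up to exchanging the letters $U$ and $V$. By (\ref{eq:missing}), $G$ contains $S_{b,n}$. The two graphs have the same number of edges, so they are equal.

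Suppose now that, say, $c_3>2$. Then $p(T) \geq p(x_1)+p(x_2) \geq 2-s$ by Lemma~\ref{lem:edge}(b). Assume that equality holds and $t \leq t_0$. Then $n=4b+1$ and the vertex $z=x_3$ has $p(z)=0$. Since $t \leq t_0=b^2$, we have $\theta(z) \leq 1$ and hence $j(z)=0$, that is, $K(z)=t/b$. But $K(z) \geq I(z) \geq t/b$ by (\ref{eq:cut}). Thus, $m=d(z)(n-d(z))$ and $0<I(z)=t/b \leq b$.

The sets $N_z$ and $M_z$ consequently form a partition $X \cup Y$ with $|X|=2b+1$ and $|Y|=2b$. There are $I(z)$ edges inside the two sides, and $I(z)$ pairs in $X \times Y$ are missing from $G$. Because the book number is at most $b$, an edge inside $Y$ meets at least $b+1$ missing pairs and an edge inside $X$ meets at least $b$. So $I(z)=b$, the set $Y$ is independent, and each of the $b$ edges inside $X$ meets each of the $b$ missing pairs. If two distinct vertices of $X$ occurred in missing pairs, then we would have $b \geq 2$ but only one edge inside $X$, which is impossible. Hence, a single vertex $w \in X$ lies in every missing pair and in every edge inside $X$. Then $G-w=K_{2b,2b}$ and $w$ has $b$ neighbors on each side, so $G=S_{b,4b+1}$.
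\end{proof}

In view of Lemma~\ref{lem:triangle}, it remains to find a triangle with $p(T)=2-s$ when $t \leq t_0$. The following statement does this, in a form that will also give stability.

\begin{prop}\label{prop}
Let $\omega=\min_T p(T)-(2-s)$, where the minimum is over all triangles of $G$. Then
\[ \min\left(s,\frac{\omega}{16}\right) t \leq 18(t-t_0)_+. \]
\end{prop}

Here is the idea. Give each vertex $v$ a charge of $b^2j(v)$. When $t \leq t_0$, equation (\ref{eq:total}) says that the total charge is exactly $2-s$ per triangle. If each vertex could afford to send $p(v)$ to each of its triangles, then every triangle would receive at least $2-s+\omega$, and so $\omega=0$. The term $(\theta(v)-1)_+$ in the definition of $p(v)$ makes this affordable whenever $p(v) \leq 1$, and this observation is already enough when $s \geq 1$, that is, when $b \leq n/5$.

For $s<1$, some vertices have to pay more than $1$ per triangle, and such a vertex $w$ may lie in more than $b^2$ triangles. However, by (\ref{eq:link}), the edges opposite $w$ in all but $b^2$ of these triangles lie inside $M_x$, where $x$ is any neighbor of $w$. The edges that call for an extra payment turn out to have small codegree, so (\ref{eq:jlower}) bounds their cost in terms of $j(x)$. For a suitable $x$, we show that $w$ has enough charge to cover this cost.

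\begin{proof}[Proof of Proposition~\ref{prop}]
Note that $\omega \geq 0$ by Lemma~\ref{lem:triangle}. For each vertex $v$ that lies in a triangle, let
\[ r(v)=\min\left(1,\frac{j(v)}{\theta(v)}\right), \]
and call $v$ \emph{rich} if $j(v)>\theta(v)$. If $v$ is not rich, then $j(v)=r(v)\theta(v)$ and
\begin{equation}\label{eq:rp}
r(v) \geq p(v).
\end{equation}
Indeed, if $\theta(v) \leq 1$, then $r(v) \geq j(v)$, while if $\theta(v)>1$, then
\[ j(v)-(\theta(v)-1)=r(v)-(1-r(v))(\theta(v)-1) \leq r(v). \]
For each edge $xy$ that lies in a triangle, let
\[ \xi(xy)=\big(1-s-r(x)-r(y)\big)_+, \]
and call $xy$ \emph{light} if $\xi(xy)>0$. Light edges exist only if $s<1$, and their ends are not rich.

Starting from a charge of $b^2j(v)$ at each vertex $v$, we apply two rules.
\begin{enumerate}
\item Each vertex $v$ sends $r(v)$ to every triangle containing it.
\item Each rich vertex $w$ sends a further $\xi(xy)$ to every triangle $wxy$.
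\end{enumerate}
Let $b^2\lambda(v)$ be the charge left at the vertex $v$ and let $2-s+\pi(T)$ be the charge received by the triangle $T$. By (\ref{eq:total}),
\begin{equation}\label{eq:conserve}
\sum_T \pi(T)+b^2\sum_v \lambda(v)=\frac{n}{b}(t-t_0)_+.
\end{equation}
A vertex that is not rich has $\lambda(v) \geq 0$. A rich vertex $w$ has
\begin{equation}\label{eq:rich}
\lambda(w)=j(w)-\theta(w)-\frac{1}{b^2}\sum_{e \in E(N_w)}\xi(e), \qquad \text{where} \qquad j(w)-\theta(w) \geq (p(w)-1)_+.
\end{equation}

\medskip

{\bf Claim 1:} If $xy$ is light and $\xi=\xi(xy)$, then
\[ r(x) \geq (1+\xi)j(x), \qquad c(xy) \leq 1-\xi \qquad \text{and} \qquad 1-\frac{d(x,y)}{b} \geq \max\left(\xi,\frac15\right). \]

{\bf Proof:} By (\ref{eq:theta}), $j(x)=r(x)\theta(x) \leq r(x)(j(x)+s)$. Hence, $sr(x) \geq (1-r(x))j(x) \geq (s+\xi)j(x)$, which gives the first inequality because $s<1$.

By (\ref{eq:rp}), $p(x)+p(y) \leq 1-s-\xi$, so Lemma~\ref{lem:edge}(b) shows that $c(xy) \leq 2$. If $c(xy) \geq s$, then Lemma~\ref{lem:edge}(a) gives $c(xy)-s \leq \psi(c(xy)) \leq 1-s-\xi$. Otherwise, $c(xy)<s \leq 1-\xi$. This proves the second inequality.

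Since $d(x,y)/b \leq c(xy)$, it remains to check that $d(x,y) \leq 4b/5$. If $d(x,y) \geq 2$, then Lemma~\ref{lem:edge}(c) gives $d(x,y)/b \leq 2(1+s)/(4+s) \leq 4/5$. If $d(x,y)=1$, then it suffices to note that $b \geq 2$, which follows from $1/b \leq s<1$. \qed

\medskip

{\bf Claim 2:} If $wxy$ is a triangle, $xy$ is light and $j(x) \leq j(y)$, then
\[ p(w)+j(x)+j(y) \geq 2-s+\tfrac23j(x). \]

{\bf Proof:} If $c(wx) \geq 2$ or $c(wy) \geq 2$, then Lemma~\ref{lem:edge} and $\psi(2)=2-s$ show that $p(w)+j(x)$ or $p(w)+j(y)$ is at least $2-s$, which is enough. So suppose that $c(wx)=2-\zeta_1$ and $c(wy)=2-\zeta_2$ with $\zeta_1,\zeta_2>0$. By (\ref{eq:csum}) and Claim 1,
\[ s+\zeta_1+\zeta_2 \leq c(xy) \leq 1. \]
Therefore, Lemma~\ref{lem:edge}(a) gives $j(x)+j(y) \geq \psi(c(xy)) \geq \frac32(\zeta_1+\zeta_2)$. Moreover,
\[ \psi(2-\zeta_i)=2-s-\tfrac12\zeta_i(s+\zeta_i) \geq 2-s-\tfrac12\zeta_i. \]
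Applying Lemma~\ref{lem:edge}(a) to $wx$ and $wy$, we get
\[ 2p(w)+j(x)+j(y) \geq 2(2-s)-\tfrac12(\zeta_1+\zeta_2) \geq 2(2-s)-\tfrac13\big(j(x)+j(y)\big). \]
Thus, $p(w)+j(x)+j(y) \geq 2-s+\frac13(j(x)+j(y))$, and the claim follows. \qed

\medskip

{\bf Claim 3:} If $w$ is rich and $E(N_w)$ contains a light edge, then $\lambda(w) \geq \omega/16$.

{\bf Proof:} Choose $xy \in E(N_w)$ with $\xi_0=\xi(xy)$ as large as possible, labeled so that $j(x) \leq j(y)$, and let $\Lambda=\min(1,5\xi_0)$. By Claim 1, every edge $uv \in E(N_w)$ satisfies
\[ \xi(uv) \leq \Lambda\left(1-\frac{d(u,v)}{b}\right). \]
By (\ref{eq:link}), all but at most $b^2$ of these edges lie inside $M_x$. Using (\ref{eq:jlower}) for the vertex $x$, we conclude that
\[ \sum_{e \in E(N_w)}\xi(e) \leq b^2\xi_0+\Lambda b^2j(x). \]
Hence, by (\ref{eq:rich}), $\lambda(w) \geq D-\Lambda j(x)$, where
\[ D=p(w)-1-\xi_0=p(w)+r(x)+r(y)-(2-s). \]

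We bound $D$ in two ways. First, $D \geq \omega$ by (\ref{eq:rp}). Since $\Lambda \leq 1$, this gives $\lambda(w) \geq \omega-j(x)$. Second, Claims 1 and 2 show that
\[ D \geq \tfrac23j(x)+\xi_0\big(j(x)+j(y)\big) \geq \left(\tfrac23+2\xi_0\right)j(x). \]
Since $\Lambda \leq \frac35 \cdot 1+\frac25 \cdot 5\xi_0=\frac35+2\xi_0$, this gives $15\lambda(w) \geq j(x)$. Adding the two bounds, we get $16\lambda(w) \geq \omega$. \qed

\medskip

By Claim 3 and (\ref{eq:rich}), we now know that $\lambda(v) \geq 0$ for every vertex $v$.

\medskip

{\bf Claim 4:} Every triangle $T$ satisfies $\pi(T) \geq 0$ and $\pi(T)+\sum_{v \in T}\lambda(v) \geq \min(s,\omega/16)$.

{\bf Proof:} If $T$ has no rich vertex, then it receives at least $p(T)$ by (\ref{eq:rp}), so $\pi(T) \geq \omega$. If it has two or more, then it receives at least $2$, so $\pi(T) \geq s$. Suppose then that $T=wxy$, where only $w$ is rich. In this case, $T$ receives $1+r(x)+r(y)+\xi(xy) \geq 2-s$, so $\pi(T) \geq 0$. If $E(N_w)$ contains a light edge, then we are done by Claim 3. If not, then (\ref{eq:rp}) and (\ref{eq:rich}) give
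\[ \pi(T)+\lambda(w) \geq \big(1+p(x)+p(y)-(2-s)\big)+\big(p(w)-1\big) \geq \omega, \]
as required. \qed

\medskip

Finally, we sum Claim 4 over all triangles. Since $n \leq 6b$, each vertex has $t(v) \leq bn/2 \leq 3b^2$. Therefore, by (\ref{eq:conserve}),
\[ \min\left(s,\frac{\omega}{16}\right)t \leq \sum_T \pi(T)+3b^2\sum_v \lambda(v) \leq \frac{3n}{b}(t-t_0)_+ \leq 18(t-t_0)_+. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $t \leq t_0$. As $s$ and $t$ are positive, Proposition~\ref{prop} gives $\omega=0$. So some triangle has $p(T)=2-s$, and Lemma~\ref{lem:triangle} shows that $G=S_{b,n}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}

We keep the notation of Section~\ref{sec:main}. Suppose that the theorem fails for some $\epsilon>0$, and take a sequence of counterexamples $G$ with $\delta \to 0$. By Theorem~\ref{thm:main}, they satisfy $t_0+1 \leq t \leq t_0+\delta n^3$, so $n \to \infty$. Since $s \geq 16\epsilon$ and $t \geq sb^3=\Omega(n^3)$, Proposition~\ref{prop} yields a triangle $T$ with $p(T)=2-s+o(1)$. Define $e_i$, $c_i$, $U_i$, $V_i$ and $Z$ from $T$ as before.

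If $c_i>2$, then Lemma~\ref{lem:edge}(b) gives $p(T) \geq 2-s+\frac12s(c_i-2)-o(1)$. Hence, $c_i \leq 2+o(1)$ for each $i$, and then $c_i \geq s-o(1)$ by (\ref{eq:csum}). Every term on the right of (\ref{eq:tri}) is therefore at least $-o(1)$. As the left-hand side is $o(1)$, we conclude that
\[ |Z|=o(n), \qquad (c_i-s)(2-c_i)=o(1) \qquad \text{and} \qquad R(e_i)=o(n^2). \]
Pass to a subsequence along which $s$ and all the $c_i$ converge. By (\ref{eq:csum}), after relabeling, $c_1$ and $c_2$ are $2+o(1)$ and $c_3=s+o(1)$. By (\ref{eq:R}), we also have $|U_i|-|V_i|=o(n)$, $\mu(e_i)=o(n^2)$ and $m=n^2/4+o(n^2)$.

The sets $U_i$ and $V_i$ thus have the sizes of the parts of $S_{b,n}$, up to an error of $o(n)$. By (\ref{eq:missing}), $G$ contains all but $o(n^2)$ edges of some copy of $S_{b,n}$ on $V(G)$. Since $m=n^2/4+o(n^2)$, it has only $o(n^2)$ other edges. This contradicts the choice of the sequence. \qed

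\section{Proof of Theorem~\ref{thm:exact}}

We follow the stability method of Simonovits \cite{Sim}. Chen, Ma and Wang \cite{CMW} take the same route near $b=n/6$, and Claim A below parallels their assignment of exceptional vertices to the parts of the prism.

All asymptotic notation refers to $n \to \infty$ with $\epsilon$ fixed. Recall that $a=(n-4b)/2$ and $t_0=2ab^2$. Under the assumptions of the theorem, $a$ and $b-a$ are both $\Theta(n)$. The number of triangles in $S^+_{b,n}$ is
\[ b^2(n-4b+2)-(2b-1)\lceil a \rceil=t_0+(2+o(1))b(b-a). \]
Let $G$ be a graph with $n$ vertices, $m \geq \lfloor n^2/4 \rfloor+1$ edges and book number at most $b$, whose number $t$ of triangles is at most that of $S^+_{b,n}$. We show that $G=S^+_{b,n}$ when $n$ is large.

\medskip

{\bf Claim A:} There is a set $X$ of $o(n)$ vertices, each of degree less than $n/2-a/10$, such that $G-X$ is a spanning subgraph of a blow-up $P=P(u_1,u_2,u_3;v_1,v_2,v_3)$ in which $u_1,u_2,v_1,v_2$ are $b+o(n)$ and $u_3,v_3$ are $a+o(n)$.

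{\bf Proof:} By Theorem~\ref{thm:stab}, $G$ differs in $o(n^2)$ pairs from a copy of $S_{b,n}$, with parts $U_i$ and $V_i$. Say that two parts are \emph{linked} if they are complete to each other in $S_{b,n}$. Remove from the parts a set $X_0$ of $o(n)$ vertices, chosen so that every remaining vertex lies in only $o(n)$ of the differing pairs.

Suppose that $v \in X_0$ has $d(v) \geq n/2-a/10=2b+9a/10$, and let $\mathcal S$ be the set of parts in which $v$ has a neighbor. Each part has size at most $b$, so $|\mathcal S| \geq 3$. For each $W \in \mathcal S$, the bound on the book number shows that $v$ has at most $b+o(n)$ neighbors in the three parts linked to $W$. If $\mathcal S$ contained both $U_i$ and $V_i$, then adding the two corresponding bounds would give $d(v) \leq 2b+o(n)$. If $\mathcal S$ were $\{U_1,U_2,U_3\}$ or $\{V_1,V_2,V_3\}$, then adding three bounds would give $2d(v) \leq 3b+o(n)$. Both are impossible, so $\mathcal S$ has the form $\{U_i,U_j,V_k\}$ or $\{V_i,V_j,U_k\}$ with $i,j,k$ distinct. That is, $\mathcal S$ consists of the three parts linked to some part $W_v$, and these have total size $n/2+o(n)$.

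Add each such $v$ to $W_v$, and let $X$ be the rest of $X_0$. Now every vertex outside $X$ is adjacent to all but at most $a/10+o(n)$ vertices in the parts linked to its own. If two parts are equal or are not linked, then the parts linked to both have total size at least $a+b-o(n)$. So two vertices taken from such parts have at least $a+b-a/5-o(n)>b$ common neighbors and cannot be adjacent. \qed

\medskip

Let $\mu$ be the number of edges of $P$ that are missing from $G$, let $\Delta_i=u_i-v_i$ and let
\[ A=|b-u_1|+|b-u_2|+|b-v_1|+|b-v_2|. \]
Note that $|\Delta_1|+|\Delta_2| \leq A=o(n)$.

\medskip

{\bf Claim B:} We have $\Delta_1\Delta_2 \geq 1$, $|\Delta_3| \leq 2A$, $\mu \leq A^2$ and $|X|=o(A)$. Moreover, each of $u_1,u_2,v_1,v_2$ is at most $b+o(A)$.

{\bf Proof:} By (\ref{eq:prism}) and Claim A,
\[ \frac{n^2+3}{4} \leq m \leq \frac{(n-|X|)^2}{4}+\Delta_1\Delta_2-\frac{(\Delta_3-\Delta_1-\Delta_2)^2}{4}-\mu+|X|\left(\frac n2-\frac{a}{10}\right). \]
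Since $|X|=o(n)$, it follows that
\begin{equation}\label{eq:edges}
\frac34+\mu+\frac{a|X|}{20}+\frac{(\Delta_3-\Delta_1-\Delta_2)^2}{4} \leq \Delta_1\Delta_2 \leq \frac{A^2}{4}.
\end{equation}
This gives the first three bounds, as well as $|X|=O(A^2/n)=o(A)$.

The number of triangles of $G$ inside $U_1 \cup U_2 \cup U_3$ is at least $u_1u_2u_3-\mu n$. It is also at most $bu_2u_3$, since each of them has an edge between $U_2$ and $U_3$. Hence, $u_1-b \leq \mu n/(u_2u_3)=O(A^2/n)=o(A)$. The same argument applies to $u_2$, $v_1$ and $v_2$. \qed

\medskip

By Claim B, $u_1+u_2+v_1+v_2=4b-(1+o(1))A$ and $u_3+v_3=2a+(1+o(1))A$. As $|\Delta_3| \leq 2A$, both $u_3$ and $v_3$ are $a+O(A)$. Therefore,
\begin{align*}
t &\geq u_1u_2u_3+v_1v_2v_3-\mu n \\
&= b^2(u_3+v_3)-ab(4b-u_1-u_2-v_1-v_2)+O(A^2n) \\
&= t_0+(1+o(1))b(b-a)A.
\end{align*}
Since $t \leq t_0+(2+o(1))b(b-a)$ and $A$ is an integer, we get $A \leq 2$.

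Claim B now shows that $X$ is empty, that $u_1,u_2,v_1,v_2 \leq b$ and that $\Delta_1=\Delta_2=\pm1$. By symmetry, we may assume that $u_1=u_2=b$ and $v_1=v_2=b-1$. Then (\ref{eq:edges}) forces $\mu=0$ and $\Delta_3 \in \{1,2,3\}$, so $G=P$. Note that $\Delta_3$ has the same parity as $n$. If $n$ is even, then $\Delta_3=2$ and $G=S^+_{b,n}$. If $n$ is odd, then $\Delta_3=1$ gives $S^+_{b,n}$, while $\Delta_3=3$ gives a graph with $2b-1$ more triangles. This completes the proof of Theorem~\ref{thm:exact}. \qed

\section{Concluding remarks}

Theorem~\ref{thm:main} determines $t(n,b)$ to within $2b^2$ for all $(n+4)/6 \leq b<n/4$, but Theorem~\ref{thm:exact} gives its exact value only when $b/n$ stays away from $1/6$ and $1/4$. We do not know how close to the endpoints $S^+_{b,n}$ remains optimal.

Li, Liu and Ning \cite{LLN} have asked whether the bound $b^2(n-4b)$ still holds asymptotically when the assumption on the number of edges is weakened to one on the spectral radius. Our proof uses the edge count both in Lemma~\ref{lem:vertex} and in Lemma~\ref{lem:edge}, so it does not answer this question. It would be interesting to know whether the discharging can be combined with the Perron-vector weights used in \cite{LLN,ZYZZ}.

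\end{document}
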